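\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Size of activated events in glass formers above and below the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Activation-relaxation simulations of a binary Lennard-Jones mixture have shown, at three temperatures, that events shrink on cooling while their acceptance rate $A$ falls only slowly. We derive a quantitative law linking these two observations. For additive energy landscapes with any concave entropy, and any size distribution of proposed events, we prove that accepted events shrink monotonically on cooling and end as single-atom moves whenever such moves are available. Their mean size is bounded on both sides, with universal constants, by $d\ln A/d\ln T$ and the inherent-structure energy curve. For a Gaussian landscape with $A\propto T$ the size is proportional to $T^2$. Without fitting any size, we obtain 39, 9.8 and 4.7 atoms where 30.4, 8.9 and 3.8 were reported. An upper bound survives short-range interactions. Finally, on any landscape with reversible proposals, the events of a glass differ from those of the liquid at its fictive temperature by at most $3-2\sqrt2$ in probability.
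\end{abstract}

\maketitle

A glass former relaxes by hopping between minima of its potential energy. The number of atoms taking part in a hop decides whether transport resembles defect diffusion in a crystal or flow in a liquid. No symmetry fixes this number in a disordered material, and it can vary with temperature.

There is good evidence that it does. Mousseau~\cite{mousseau} sampled a binary Lennard-Jones mixture with the activation-relaxation technique (ART)~\cite{art}. At $T=1.00$, 0.50 and 0.25, the last being below the glass transition temperature $T_g$, an accepted event displaced on average 30.4, 8.9 and 3.8 atoms by more than a tenth of a diameter. Over the same range the acceptance rate fell only from 20\% to 4--5\%. A similar shrinking has since been found for double wells~\cite{tls} and quasilocalized modes~\cite{rainone}. In the laboratory, NMR on metallic glasses points to single-atom hopping below $T_g$~\cite{tang}.

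The most developed explanation is that of Ji {\it et al.}~\cite{ji22,ji24,review}. They relate the volume of low-energy excitations to the distance from a mean-field instability at $T_c$, and obtain the scaling $(T_c-T)^{-1/2}$. This argument leaves the prefactor open and applies below $T_c$, whereas most of the change seen in Ref.~\cite{mousseau} takes place above it. To our knowledge, no existing result gives the size of accepted events from independently measured quantities, or establishes that it is monotonic in temperature.

We obtain both here, at all temperatures, for a broad class of landscapes. We then bound the effect of interactions and determine what changes when the system falls out of equilibrium. The results are proved from statistical assumptions stated below; these assumptions are not derived from the Lennard-Jones potential. All simulation data are taken from Ref.~\cite{mousseau}.

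We describe ART as a Markov chain on minima. From minimum $i$, activation and relaxation propose minimum $j$ with a probability $q_{ij}$ that does not depend on $T$. The move is accepted with probability $\min(1,e^{-\beta(E_j-E_i)})$, where $\beta=1/T$ and $k_B=1$. We assume throughout that proposals are reversible, $\mu_iq_{ij}=\mu_jq_{ji}$ for some weights $\mu$, which is an idealization of the actual algorithm. The equilibrium distribution is then proportional to $\mu_ie^{-\beta E_i}$.

The first two results use two further assumptions, borrowed from trap and subsystem models of glasses~\cite{trap,heuer}.

(a) Under $\mu$, the energy is a sum of $N$ independent atomic contributions with a common probability density $g$. The entropy $\ln g$ is concave, and $z(\beta)=\int g(x)e^{-\beta x}dx$ is finite for all $\beta\ge0$.

(b) With probability $p_n$, a proposal selects $n$ atoms, irrespective of their energies, and redraws their contributions from $g$.

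The distribution $p_n$ and the shape of the events are arbitrary. Assumption (a) includes the Gaussian density of minima found in Lennard-Jones mixtures~\cite{buchner}, as well as skewed densities and densities with a lowest energy. We write $\varepsilon(T)$ for the equilibrium energy per atom and $a_n(T)$ for the equilibrium acceptance probability of an $n$-atom proposal. The acceptance rate, the size distribution of accepted events and their mean size are
\begin{equation}
A=\sum_np_na_n,\quad P_n=\frac{p_na_n}{A},\quad \bar n=\sum_nnP_n .
\end{equation}

Let $g_n$ be the $n$-fold convolution of $g$ and $G_n$ its cumulative distribution. The old energy $X$ of the selected atoms has density $z^{-n}g_ne^{-\beta X}$, and the new one $Y$ has density $g_n$. Hence
\begin{align}
a_n&=z^{-n}\!\iint g_n(X)g_n(Y)\,e^{-\beta\max(X,Y)}dX\,dY\nonumber\\
&=2z^{-n}\!\int g_nG_ne^{-\beta u}du
=\beta z^{-n}\!\int G_n^2e^{-\beta u}du .\label{an}
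\end{align}
The last step is an integration by parts. Its boundary terms vanish because
\begin{equation}
G_n(u)\le z(b)^ne^{bu}\quad\text{for all }b\ge0 .\label{tail}
\end{equation}

We use three known facts.

(i) Convolutions of log-concave densities are log-concave, and so are the cumulative distribution $F$ of a log-concave density $f$ and its complement $1-F$~\cite{prekopa}. Thus $f/(1-F)$ is nondecreasing and, for $\delta\ge0$, the ratio
\begin{equation}
R_n(u,\delta)=G_n(u-\delta)/G_n(u)\le1
\end{equation}
is nondecreasing in $u$. It is also nonincreasing in $\delta$.

(ii) If the ratio of two probability densities is nondecreasing, every nondecreasing function has at least as large a mean under the first as under the second.

(iii) A log-concave density with standard deviation $s$ has third central moment at most $2s^3$~\cite{bubeck}.

The first result concerns the whole distribution of sizes. {\it Under (a) and (b), $a_{n+1}/a_n$ is nondecreasing in $T$ and tends to zero as $T\to0$. Consequently $\bar n$, and the fraction of accepted events larger than any given size, can only decrease on cooling. If $p_1>0$, then $P_1\to1$ as $T\to0$.}

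To prove this, note that $G_{n+1}(u)$ is the mean of $G_n(u-x)$ over $x$ drawn from $g$. A squared mean is the mean square minus the variance, so
\begin{align}
G_{n+1}(u)^2={}&\int g(x)G_n(u-x)^2dx-\iint_{x<y}\!dx\,dy\nonumber\\
&\times g(x)g(y)\,[G_n(u-x)-G_n(u-y)]^2 .\nonumber
\end{align}
Multiply by $e^{-\beta u}$, integrate over $u$, shift $u\to u+x$ on the right, and divide by $z\int G_n^2e^{-\beta u}du$. With Eq.~(\ref{an}) this gives the identity
\begin{equation}
\frac{a_{n+1}}{a_n}=1-\Big\langle\big[1-R_n\big(u,(y-x)_+\big)\big]^2\Big\rangle .\label{ratio}
\end{equation}
Here $(y-x)_+=\max(y-x,0)$. The variables $x$, $y$ and $u$ are independent, with densities proportional to $ge^{-\beta x}$, $g$ and $G_n^2e^{-\beta u}$.

By (i), the squared bracket is nonincreasing in both $x$ and $u$. By (ii), applied to each variable in turn, raising $T$ can only lower its average. This proves that $a_{n+1}/a_n$ is monotonic. For $T>T'$ the ratio $P_n(T)/P_n(T')$ is therefore nondecreasing in $n$, and (ii) gives the statement on sizes.

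As $T\to0$, $x$ and $u$ tend in probability to the lower ends of their supports. Since $y$ has a fixed density, $y-x$ then exceeds a small $\delta>0$ with probability as close to one as desired. It remains to see that $R_n(u,\delta)\to0$ as $u$ approaches its lower end. This is immediate if that end is finite. If it is $-\infty$, a limit $c>0$ would imply $G_n(u-k\delta)\ge c^kG_n(u)$ for all positive integers $k$, contradicting Eq.~(\ref{tail}) at large $b$. The average in Eq.~(\ref{ratio}) thus tends to one, and the smallest proposed size takes all the weight. This completes the proof.

The second result fixes the size itself. Define
\begin{equation}
\alpha=\frac{d\ln A}{d\ln T},
\end{equation}
which stays bounded if the sampling slows down as a power law and diverges if it slows down exponentially. {\it Under (a) and (b), at every temperature,}
\begin{equation}
\frac{\alpha^2}{2\alpha+1}\le\bar n\,\frac{\varepsilon(2T)-\varepsilon(T)}{T}\le\frac{12\alpha+2}{5}.\label{main}
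\end{equation}
The constants depend neither on $g$, nor on $p_n$, nor on $N$.

For the proof, set $\alpha_n=d\ln a_n/d\ln T$ and $D=n\beta[\varepsilon(2T)-\varepsilon(T)]$. Then $\alpha=\sum_nP_n\alpha_n$. Differentiating Eq.~(\ref{an}) gives Tolman's relation~\cite{tolman} in the form
\begin{equation}
\alpha_n=\beta\,[\langle M\rangle-n\varepsilon(T)],\label{tol}
\end{equation}
where $M$ has density proportional to $g_nG_ne^{-\beta u}$. By (ii), $\alpha_n\ge0$.

We locate $\langle M\rangle$ by comparison with the larger and the smaller of two independent draws from a density $f$. These have densities $2fF$ and $2f(1-F)$. Their means differ from that of $f$ by $\pm{\rm Cov}(X,2F(X))$. Since $2F(X)$ is uniform on $[0,2]$, this covariance is at most $1/\sqrt3$ times the standard deviation of $f$.

Take first $f\propto g_ne^{-\beta u/2}$, the equilibrium density at temperature $2T$. Its mean is $n\varepsilon(2T)$, and we write its standard deviation as $s=wT$. The ratio of $2fF$ to the density of $M$ is proportional to
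\begin{equation*}
\frac{\int_{-\infty}^ug_n(y)e^{\beta(u-y)/2}dy}{G_n(u)}
=1+\frac\beta2\int_0^\infty\! e^{\beta t/2}R_n(u,t)\,dt ,
\end{equation*}
which is nondecreasing in $u$. By (ii), $\langle M\rangle\le n\varepsilon(2T)+s/\sqrt3$.

Take next $f\propto G_ne^{-\beta u/2}$. This is the preceding density convolved with an exponential of mean $2T$. It is therefore log-concave, with mean $n\varepsilon(2T)+2T$ and variance $s^2+4T^2$. In the same way, $f^2\propto G_n^2e^{-\beta u}$ is, once normalized, the density of $M$ plus an independent exponential of mean $T$. The ratio of $f^2$ to $2f(1-F)$ is nondecreasing by (i), so
\begin{equation*}
\langle M\rangle+T\ge n\varepsilon(2T)+2T-\sqrt{(s^2+4T^2)/3}.
\end{equation*}
Inserting both estimates in Eq.~(\ref{tol}),
\begin{equation}
D+1-\sqrt{(w^2+4)/3}\le\alpha_n\le D+w/\sqrt3 .\label{sandwich}
\end{equation}

It remains to eliminate $w$. Let $s(b)$ be the standard deviation of the log-concave density proportional to $g_ne^{-bu}$. Its third central moment is $-ds^2/db$, so (iii) gives $d(1/s)/db\le1$. Hence $s(\beta/2+t)\ge s/(1+st)$ for $t\ge0$, and
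\begin{equation}
D=\beta\int_{\beta/2}^{\beta}s(b)^2db\ge\frac{w^2}{2+w}.
\end{equation}
Thus $w^2\le2D+Dw$. This implies $w\le D+2$, and then $w^2+4\le(D+2)^2$. As $1/\sqrt3<7/12$, the left side of Eq.~(\ref{sandwich}) yields $\alpha_n\ge(5D-2)/12$.

Using instead $Dw\le w^2/3+3D^2/4$, we find $w^2\le3(D+D^2)$. The right side of Eq.~(\ref{sandwich}) then yields $\alpha_n\le D+\sqrt{D^2+D}$, that is, $D\ge\alpha_n^2/(2\alpha_n+1)$. Averaging these two inequalities over $P_n$, and using the convexity of $\alpha^2/(2\alpha+1)$, proves Eq.~(\ref{main}).

The two findings of Ref.~\cite{mousseau} are therefore linked. An event is accepted mainly where the local energy is typical of temperature $2T$, and such regions become rare on cooling unless they are small. The acceptance can avoid an exponential fall only if the accepted events contain no more than of order $T/[\varepsilon(2T)-\varepsilon(T)]$ atoms.

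The window narrows for a Gaussian $g$ of variance $v$, for which $\varepsilon(T)=\varepsilon(\infty)-v/T$. The proposed energy change is then normal, with mean $nv\beta$ and variance $2nv$. This also covers partial rearrangements: an atom whose old and new energies are jointly Gaussian with correlation $\rho$ counts for $1-\rho$, so $n$ need not be an integer. The acceptance takes the error-function form familiar from Monte Carlo theory~\cite{gupta},
\begin{equation*}
a_n={\rm erfc}\,\xi,\qquad \xi^2=nv/4T^2=D/2 .
\end{equation*}
It follows that $\alpha_n=\xi/m(\xi)$, with $m(\xi)=e^{\xi^2}\int_\xi^\infty e^{-t^2}dt$. The inequalities $2\xi\le1/m\le\xi+\sqrt{\xi^2+2}$~\cite{as} give $\alpha_n^2/(\alpha_n+1)\le D\le\alpha_n$. Averaging as before,
\begin{equation}
\frac{2\alpha^2}{\alpha+1}\,\frac{T^2}{v}\le\bar n\le2\alpha\,\frac{T^2}{v}.\label{gauss}
\end{equation}

A pure power law $A\propto T^\alpha$ arises from a continuous distribution $p(n)\propto n^{\alpha/2-1}$, in the limit where its cutoff is far above $T^2/v$. From $\int_0^\infty\xi^{k-1}{\rm erfc}\,\xi\,d\xi=\Gamma(\frac{k+1}{2})/(k\sqrt\pi)$ we then get
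\begin{equation}
\bar n=\frac{2\alpha(\alpha+1)}{\alpha+2}\,\frac{T^2}{v}.\label{square}
\end{equation}
If events cannot be smaller than one atom, this regime must end. Equation~(\ref{gauss}) then forces $\alpha\ge v/2T^2$, so exponential slowing down returns in a Gaussian landscape once events can shrink no further.

An upper bound of the same form holds without additivity, concavity or complete loss of memory. Replace (a) and (b) by the following. Each atom has a finite set of local states, and these states are independent under $\mu$. The energy is any sum of terms such that each atom shares terms with at most $\zeta$ others. With all other atoms frozen, the energy as a function of one local state has range at most $J$ and $\mu$-variance at least $v>0$. A proposal picks a set $S$ of $n$ atoms, irrespective of the configuration. It updates each of them independently with a $\mu$-reversible kernel $Q_l$, whose eigenvalues on functions of zero mean have modulus at most $\rho<1$. {\it Then, in equilibrium at any temperature and in any phase,}
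\begin{equation}
\bar n\le\frac{11(\zeta+1)}{1-\rho}\,\frac{\max(T,J)^2}{v}\,\ln\frac1A .\label{inter}
\end{equation}

To see this, let $\psi\propto e^{-\beta E/2}$ be normalized in $L^2(\mu)$. Since $\min(\psi_i^2,\psi_j^2)\le\psi_i\psi_j$, the acceptance obeys $a_S\le\langle\psi,\prod_{l\in S}Q_l\,\psi\rangle$. Choose greedily a subset $I\subset S$ of at least $n/(\zeta+1)$ atoms, no two of which share a term. Comparing eigenvalues in the product basis gives the operator inequality
\begin{equation*}
\prod_{l\in S}Q_l\le\prod_{l\in I}[\rho+(1-\rho)\Pi_l],
\end{equation*}
where $\Pi_l$ averages over the state of atom $l$.

With the atoms outside $I$ frozen, $\psi$ factorizes into one-atom functions $\phi=e^{-\beta U/2}$ with $0\le U\le J$. Each contributes to the expectation a factor $1-(1-\rho)h$, where $h={\rm Var}\,\phi/\langle\phi^2\rangle$. For $\beta\le1/J$ we have $\phi\le1$ and $|d\phi/dU|\ge\beta/(2\sqrt e)$, so $h\ge\beta^2v/4e\ge\beta^2v/11$. Moreover $h$ is nondecreasing in $\beta$, because $d\ln(1-h)/d\beta$ is the thermal mean of $U$ at $T$ minus that at $2T$. Therefore $a_S\le e^{-\kappa n}$, with
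\begin{equation*}
\kappa=\frac{(1-\rho)\,v}{11(\zeta+1)\max(T,J)^2}.
\end{equation*}
Jensen's inequality gives $e^{\kappa\bar n}\le A^{-1}\sum_Sp_Sa_Se^{\kappa|S|}\le1/A$, which is Eq.~(\ref{inter}).

We now turn to the glass. Following Ref.~\cite{kob}, we describe it by a fictive temperature $T_f=1/\beta_f$. Minima are occupied with weights $\mu_ie^{-\beta_fE_i}$, while events are accepted at the bath temperature $T\le T_f$. Here we need nothing about the landscape or the proposals beyond reversibility. Call a property of an event {\it geometric} if it is the same for the reverse event, as is the number of atoms displaced beyond any threshold.

{\it Among accepted events, the probability of any geometric property differs between the glass and the liquid at $T_f$ by at most $3-2\sqrt2\simeq0.17$. The mean of any nonnegative geometric quantity differs by at most a factor of two. At $T=0$ there is no difference at all, provided events with exactly zero energy change, such as exchanges of identical atoms, are left out.}

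Indeed, for a pair of minima with $\Delta=E_j-E_i\ge0$, the accepted flux summed over both directions is proportional to
\begin{equation}
\mu_iq_{ij}\,e^{-\beta_fE_j}\big[1+e^{-(\beta-\beta_f)\Delta}\big].\label{flux}
\end{equation}
The bath enters only through the bracket, which lies between 1 and 2. It equals 2 at $T=T_f$, and it equals 1 at $T=0$ when $\Delta>0$. This gives the last two claims. A property of probability $P$ in the liquid has probability at most $2P/(1+P)$ in the glass. The excess is largest at $P=\sqrt2-1$, where it equals $3-2\sqrt2$. Applying this to the complementary property completes the proof. The constant is optimal, as is seen by taking two kinds of events, with very small and very large $\Delta$.

Harmonic transition-state rates also have the form (\ref{flux}), with an extra factor $e^{-\beta B}$, where $B$ is the barrier seen from the upper minimum. For such rates the statement holds among events of equal $B$. A large change of mechanism below $T_g$ must therefore come from structural relaxation or from the selection of lower barriers.

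The bath correction can be computed for Eq.~(\ref{square}) with $\alpha=1$. In the liquid at $T_f$, accepted events of size $n$ have a density in $\Delta\ge0$ proportional to $n^{-1/2}\exp[-(\Delta+nv\beta_f)^2/4nv]$. Integrating against $p(n)$ and $np(n)$ gives, up to constants, $e^{-t}K_0(t)$ and $te^{-t}K_1(t)$, where $t=\beta_f\Delta/2$ and $K_\nu$ are modified Bessel functions. The Laplace transforms of $K_0$ and $tK_1$ at $k$ are $L={\rm arccosh}\,k/\sqrt{k^2-1}$ and $(k-L)/(k^2-1)$, which tend to 1 and $2/3$ at $k=1$. Inserting the bracket of Eq.~(\ref{flux}), with $k=2T_f/T-1$,
\begin{equation}
\frac{A}{A(T_f)}=\frac{1+L}{2},\qquad
\frac{\bar n}{\bar n(T_f)}=\frac{1+\frac32\frac{k-L}{k^2-1}}{1+L}.\label{bath}
\end{equation}

We can now compare with Ref.~\cite{mousseau}, using no event size as input. The energies per atom reached by ART are $-6.810$, $-6.844$ and $-6.870$ at $T=1.00$, 0.50 and 0.25. The first two give $v=0.034$, and the third then gives $T_f=0.36$. The acceptance rates of 20\% and 10\% in the two liquid runs give the estimate $\alpha=1$. Table~\ref{tab} shows the outcome. The computed sizes are within 30\% of the reported ones, and they decrease overall by a factor 8.3, against a reported 8.0.

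\begin{table}
\caption{Atoms per accepted event. The computed value at $T=0.25$ includes the correction of Eq.~(\ref{bath}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ & Eq.~(\ref{gauss}) & Eq.~(\ref{square}) & Ref.~\cite{mousseau}\\
\hline
1.00 & 29--59 & 39 & 30.4\\
0.50 & 7.4--15 & 9.8 & 8.9\\
0.25 & (glass) & 4.7 & 3.8
\end{tabular}
\end{ruledtabular}
\end{table}

This agreement is a consistency check and does not establish the assumptions. Identifying $n$ with the count at a tenth of a diameter is a convention. The variance must be that of the ensemble sampled by ART; the molecular dynamics energies of the same paper would give $v=0.079$. Equation~(\ref{bath}) also overestimates the acceptance at $T=0.25$, giving 6.4\% against 4--5\%. A more demanding test concerns the proposals, which were not reported. Since $a_n$ is convex in $n$, an acceptance of 20\% at $T=1$ requires them to involve on average about a hundred atoms or more.

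What do these results add to existing theory? Acceptance rates have been related to heat capacities for replica exchange~\cite{kofke}, where the system size is fixed and closed forms rely on a Gaussian or constant-heat-capacity density of states. Equations~(\ref{ratio}) and (\ref{main}) hold for every concave entropy and determine a size that is not known in advance. Berthier {\it et al.}~\cite{berthier} introduced the use of a temperature derivative to bound a number of dynamically correlated atoms from below. Equation~(\ref{main}) bounds the size of one event from both sides, and it is the upper bound that shows localization. There is no conflict with the growth of dynamical correlations on cooling, which build up over many events.

The mechanism also differs from that of Refs.~\cite{ji22,ji24}, where the available excitations become smaller as the material stiffens. Here the proposed sizes are the same at all temperatures, and selection by energy suffices, with no instability nearby. Both effects may operate in a given material. Recording rejected as well as accepted events would separate them.

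In summary, for additive landscapes with concave entropy, the passage from collective to single-atom events is monotonic at all temperatures. The mean size follows, within universal constants, from the acceptance rate and the energy curve. In the Gaussian case this gives a $T^2$ law that accounts for the Lennard-Jones data without a fitted size. For any reversible Metropolis sampler, the geometry of events in a glass is, within sharp limits, that of the liquid at its fictive temperature.

\end{document}
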